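\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\anch}{\pi_\sharp}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\begin{frontmatter}

\title{On the local structure of noncommutative deformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be a flat, torsion-free contravariant $\F^{reg}$-connection on a Poisson manifold $(M,\pi)$. Boucetta and Saassai attached to $\D$ a tensor $\T$ and proved that, when $\T=0$, the pair $(\pi,\D)$ comes near each regular point from a free Lie algebra action and an invertible solution of the classical Yang-Baxter equation, the action being isometric in the Riemannian case. We give a short proof of this theorem. We show that $\T$ is, up to sign, the curvature of an ordinary connection on the tangent bundle of the symplectic foliation. The Lie algebra is the space of parallel sections of that connection.
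\end{abstract}

\end{frontmatter}

\section{Introduction and main result}

Hawkins \cite{haw1,haw2} found three obstructions to deforming a Riemannian manifold $(M,g)$ into a noncommutative geometry in the direction of a Poisson tensor $\pi$. For such a deformation to exist, one needs:
\begin{enumerate}
\item[$(H_1)$] flatness of the metric contravariant connection $\D$ of $(\pi,g)$;
\item[$(H_2)$] vanishing of a further tensor, the metacurvature of $\D$;
\item[$(H_3)$] closedness of $i_\pi\mu$, where $\mu$ is the Riemannian volume.
\end{enumerate}
For compact $M$, he deduced that near its regular points $\pi$ is built, with constant coefficients, from commuting Killing fields.

Boucetta \cite{Bouc} studied the same construction for vector fields that need not commute. Take a Lie algebra $\g$ with basis $(u_i)$, an action $\zeta:\g\to\X^1(M)$, and a solution $r=\sum_{i<j}a_{ij}\,u_i\wedge u_j$ of the classical Yang-Baxter equation $[r,r]=0$. With $Z_i=\zeta(u_i)$ and $a_{ji}=-a_{ij}$, put
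\begin{equation}\label{model}
\pi^r=\sum_{i<j}a_{ij}\,Z_i\wedge Z_j\,,\qquad
\D^r_\alpha\beta=\sum_{i,j}a_{ij}\,\alpha(Z_i)\,L_{Z_j}\beta\,.
\end{equation}
He proved that $\D^r$ is a flat, torsion-free contravariant connection for the Poisson tensor $\pi^r$. Its metacurvature is zero if the action is free, that is, if the $Z_i$ are linearly independent at each point.

Boucetta and Saassai \cite{BS} obtained a converse. To each flat, torsion-free $\F^{reg}$-connection they attached a tensor $\T$, whose contravariant derivative is the metacurvature. The condition $\T=0$ says that $d\beta$ is parallel for every local parallel 1-form $\beta$ on the regular set. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{BS}}]\label{main}
Let $\D$ be a flat, torsion-free contravariant $\F^{reg}$-connection on a Poisson manifold $(M,\pi)$, with $\T=0$. Let $x_0$ be a regular point, at which $\pi$ has rank $2k$.
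\begin{enumerate}
\item[\rm (1)] On some neighborhood $U$ of $x_0$ one has $\pi=\pi^r$ and $\D=\D^r$, for a free action $\zeta:\g\to\X^1(U)$ of a real Lie algebra of dimension $2k$ and an invertible $r\in\wedge^2\g$ with $[r,r]=0$.
\item[\rm (2)] If, in addition, $\D$ is the metric contravariant connection of $\pi$ and a Riemannian metric $g$, then $\zeta$ can be taken to be an action by Killing vector fields.
\end{enumerate}
\end{thm}

The proof in \cite{BS}, which is the only one we know of, produces vector fields $Z_i$ that span the symplectic foliation and commute with the frame dual to a parallel coframe. To reach them, it constructs a $\D$-invariant complement of $\ker\anch$, then flat coordinates on the leaves and an adapted coframe, in which the brackets and $\T$ are computed. It then applies a theorem of Alekseevsky and Michor \cite{AM} on each leaf, and corrects the resulting fields by solving one more differential system on a transversal.

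We keep the goal of that proof, and the way it concludes once the $Z_i$ are found, but none of these intermediate constructions is needed. For an \emph{arbitrary} parallel coframe, the dual frame $(E_s)$ preserves $\pi$. The rule $\nabla_{E_s}Z=[E_s,Z]$ is therefore a connection on the tangent bundle of the foliation, and the Jacobi identity shows that its curvature is $-\T$. A parallel frame of $\nabla$ gives the $Z_i$, in the leafwise and transverse directions at once. The only existence result used, besides foliated charts, is that flat connections have local parallel frames.

The ingredients have a history. The existence of parallel 1-forms is due to Fernandes \cite{Fer}; see also \cite[Proposition 2.1]{Bouc}. Lemma \ref{poisson} was proved in \cite{BS} for the adapted frame, and a related link between torsion and invariance of $\pi$ appears in \cite[Theorem 3.14]{BRW}. Finding the symmetries of a coframe from its structure functions goes back to \'E.~Cartan (see \cite{Olv}). Our $\nabla$ is the restriction to $\operatorname{Im}\anch$ of the dual connection of a parallelism, a notion used by Blaom \cite[\S\S3.1--3.2]{Bla} to recognize the orbit foliations of free Lie algebra actions. What we add is the identification of $\T$ with the curvature of $\nabla$, and the resulting proof. No lemma of these papers is assumed.

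Section 2 contains the definitions and the construction of parallel coframes. In Section 3 we compute $\T$ as a curvature, and in Section 4 we deduce Theorem \ref{main}.

\begin{nota}
We set $d=\dim M$. The anchor and the Koszul bracket are given by $\beta(\anch\alpha)=\pi(\alpha,\beta)$ and
\[
[\alpha,\beta]_\pi=L_{\anch\alpha}\beta-L_{\anch\beta}\alpha-d\bigl(\pi(\alpha,\beta)\bigr),
\]
and they satisfy $\anch[\alpha,\beta]_\pi=[\anch\alpha,\anch\beta]$. A point is regular if the rank of $\pi$ is constant near it. Over the set $M^{reg}$ of such points, $T\Sy=\operatorname{Im}\anch$ is an involutive subbundle of $TM$. Indices $p,q,s$ run from $1$ to $d$, and $i,j,l$ from $1$ to $2k$.
\end{nota}

\section{Preliminaries}

\subsection{Contravariant connections}

A contravariant connection assigns to 1-forms $\alpha,\beta$ a 1-form $\D_\alpha\beta$, which is $\mathcal{C}^\infty(M)$-linear in $\alpha$, additive in $\beta$, and obeys
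\[
\D_\alpha(f\beta)=f\,\D_\alpha\beta+(\anch\alpha)(f)\,\beta .
\]
It extends to all tensor fields by the Leibniz rule, and $\tau$ is \emph{parallel} if $\D_\alpha\tau=0$ for all $\alpha$. One says that $\D$ is
\begin{itemize}
\item \emph{torsion-free} if $\D_\alpha\beta-\D_\beta\alpha=[\alpha,\beta]_\pi$;
\item \emph{flat} if $\D_\alpha\D_\beta-\D_\beta\D_\alpha=\D_{[\alpha,\beta]_\pi}$;
\item an \emph{$\F^{reg}$-connection} if $\D_a=0$ for each covector $a\in\ker\anch$ based at a regular point.
\end{itemize}
The \emph{metric contravariant connection} of $(\pi,g)$ is the torsion-free one for which $g$ is parallel.

From now on, $\D$ is a flat, torsion-free $\F^{reg}$-connection.

\subsection{Parallel coframes}

We shall use the following classical fact twice.

\begin{lem}\label{flat}
Let $V$ be a vector bundle over a manifold $N$, let $F\subseteq TN$ be an involutive subbundle, and let $\nabla:\Gamma(F)\times\Gamma(V)\to\Gamma(V)$ be a connection along $F$ with zero curvature. Then $V$ has a $\nabla$-parallel frame near each point of $N$.
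\end{lem}

\begin{proof}
Take a foliated chart $B\times B'$, where $B,B'$ are balls centered at $0$ and the plaques are the sets $B\times\{y\}$. Choose a frame of $V$ over $\{0\}\times B'$ and extend it by parallel transport along the paths $t\mapsto(tx,y)$. The extension is smooth, since solutions of linear ODEs depend smoothly on parameters. Each plaque is simply connected and $\nabla$ restricts to an ordinary flat connection on it. So transport inside a plaque is independent of the path, and the frame is parallel.
\end{proof}

\begin{cor}\label{coframe}
Near each regular point there is a $\D$-parallel coframe.
\end{cor}

\begin{proof}
Over $M^{reg}$, the form $\D_\alpha\beta$ depends on $\alpha$ only through $\anch\alpha$. Hence $(\anch\alpha,\beta)\mapsto\D_\alpha\beta$ is a connection on $T^*M$ along $T\Sy$. It is flat because $\D$ is flat and $\anch$ preserves brackets. Apply Lemma \ref{flat}.
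\end{proof}

\subsection{The tensor $\T$}

The tensor $\T$ of \cite[\S2.3]{BS} sends two 1-forms on $M^{reg}$ to a 2-form, and is $\mathcal{C}^\infty$-linear in each of them. It is characterized by
\begin{equation}\label{defT}
\T(\alpha,\beta)=-\D_\alpha\, d\beta\qquad\text{whenever $\beta$ is parallel.}
\end{equation}
(The right-hand side is Hawkins's bracket $\{\alpha,\beta\}$; see \cite[proof of Theorem 2.4]{haw2}.) We need nothing about $\T$ beyond \eqref{defT}.

\section{Computation of the tensor $\T$}

Let $(\theta^1,\ldots,\theta^d)$ be any parallel coframe on an open set $U$ where $\pi$ has constant rank, and let $(E_1,\ldots,E_d)$ be the dual frame.

\begin{lem}\label{poisson}
Each $E_s$ preserves $\pi$. In particular, $[E_s,Z]$ is a section of $T\Sy$ whenever $Z$ is.
\end{lem}

\begin{proof}
Put $E=E_s$, $\alpha=\theta^p$ and $\beta=\theta^q$. As $\beta(E)$ is constant,
\[
(L_{\anch\alpha}\beta)(E)=\beta([E,\anch\alpha])=E\bigl(\pi(\alpha,\beta)\bigr)-\pi(\alpha,L_E\beta),
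\]
and the same holds with $\alpha$ and $\beta$ exchanged. Therefore
\[
[\alpha,\beta]_\pi(E)=E\bigl(\pi(\alpha,\beta)\bigr)-\pi(L_E\alpha,\beta)-\pi(\alpha,L_E\beta)=(L_E\pi)(\alpha,\beta).
\]
But $[\alpha,\beta]_\pi=\D_\alpha\beta-\D_\beta\alpha=0$. So $L_E\pi=0$, and consequently $[E,\anch\gamma]=\anch(L_E\gamma)$ for every 1-form $\gamma$.
\end{proof}

By the lemma, we may define an ordinary connection on the vector bundle $T\Sy\to U$ by
\begin{equation}\label{nabla}
\nabla_XZ=\sum_s\theta^s(X)\,[E_s,Z],\qquad X\in\X^1(U),\ Z\in\Gamma(T\Sy).
\end{equation}
The Leibniz rule holds because $\sum_s\theta^s(X)E_s=X$. Note that $X$ need not be tangent to the leaves.

\begin{prop}\label{curv}
The curvature $R$ of $\nabla$ satisfies
\[
\beta\bigl(R(X,Y)\,\anch\alpha\bigr)=-\T(\alpha,\beta)(X,Y).
\]
In particular, $\nabla$ is flat if and only if $\T=0$ on $U$.
\end{prop}

\begin{proof}
Write $[E_p,E_q]=\sum_s c_{pq}^sE_s$. For $Z\in\Gamma(T\Sy)$, the Jacobi identity gives
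\[
R(E_p,E_q)Z=\bigl[[E_p,E_q],Z\bigr]-\sum_s c_{pq}^s\,[E_s,Z]=-\sum_s Z(c_{pq}^s)\,E_s\,.
\]
On the other hand, $d\theta^s=-\sum_{p<q}c_{pq}^s\,\theta^p\wedge\theta^q$. Since the coframe is parallel, \eqref{defT} gives
\[
\T(\alpha,\theta^s)(E_p,E_q)=(\anch\alpha)(c_{pq}^s).
\]
Now take $Z=\anch\alpha$ and compare.
\end{proof}

\section{Proof of Theorem \ref{main}}

Choose a parallel coframe near $x_0$ (Corollary \ref{coframe}). Since $\T=0$, the connection \eqref{nabla} is flat. By Lemma \ref{flat} with $F=TU$, the bundle $T\Sy$ has a $\nabla$-parallel frame $Z_1,\ldots,Z_{2k}$ on a connected neighborhood $U$ of $x_0$. This means that
\begin{equation}\label{commute}
[E_s,Z_i]=0\ \text{ for all } s,i,\qquad\text{or equivalently}\qquad L_{Z_i}\theta^s=0\ \text{ for all } s,i.
\end{equation}

\medskip\noindent\emph{The action and $r$.} As $T\Sy$ is involutive and $\pi$ is a section of $\wedge^2T\Sy$, there are functions $\lambda_{ij}^l$ and $a_{ij}=-a_{ji}$ such that
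\[
[Z_i,Z_j]=\sum_l\lambda_{ij}^l\,Z_l\,,\qquad \pi=\sum_{i<j}a_{ij}\,Z_i\wedge Z_j\,.
\]
Each $L_{E_s}$ annihilates the $Z_i$, hence their brackets, and it annihilates $\pi$ by Lemma \ref{poisson}. Thus $E_s(\lambda_{ij}^l)=E_s(a_{ij})=0$ for every $s$, and these functions are constants.

The real span $\g$ of the $Z_i$ is therefore a Lie algebra of dimension $2k$, and the inclusion $\zeta:\g\to\X^1(U)$ is a free action. The constants $a_{ij}$ define $r\in\wedge^2\g$ with $\pi^r=\pi$, and $r$ is invertible because $\pi$ has rank $2k$. The extension of $\zeta$ to exterior powers preserves Schouten brackets, and it is injective by freeness. So $\zeta([r,r])=[\pi,\pi]=0$ yields $[r,r]=0$.

\medskip\noindent\emph{The connection.} We have $\anch\alpha=\sum_{i,j}a_{ij}\,\alpha(Z_i)Z_j$. Hence, for $\beta=\sum_sf_s\theta^s$, equations \eqref{model} and \eqref{commute} give
\[
\D^r_\alpha\beta=\sum_{i,j,s}a_{ij}\,\alpha(Z_i)\,Z_j(f_s)\,\theta^s=\sum_s(\anch\alpha)(f_s)\,\theta^s=\D_\alpha\beta .
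\]
This proves (1).

\medskip\noindent\emph{The metric.} Write $g=\sum_{p,q}g_{pq}\,\theta^p\otimes\theta^q$. If $g$ is parallel, then $(\anch\alpha)(g_{pq})=0$ for all $\alpha$, so $Z_i(g_{pq})=0$. Together with \eqref{commute}, this gives $L_{Z_i}g=0$ and proves (2). \qed

\begin{rmk}
The same argument gives three complements.
\begin{enumerate}
\item[(a)] The last step applies to any parallel tensor field. In particular, (2) holds for pseudo-Riemannian metrics.
\item[(b)] One may take for $U$ any connected, simply connected open subset of $M^{reg}$. Indeed, the frame dual to another parallel coframe has the form $E'_p=\sum_qf_p^qE_q$, with $f_p^q$ constant along the leaves. Then $[E'_p,Z]=\sum_qf_p^q[E_q,Z]=\nabla_{E'_p}Z$ for $Z\in\Gamma(T\Sy)$. So $\nabla$ is independent of the coframe and is defined on all of $M^{reg}$. Being flat, it has a parallel frame on such a $U$, and the remaining verifications are local.
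\item[(c)] On a connected $U$, the Lie algebra of vector fields $\zeta(\g)$ in (1) is unique. Indeed, for any free action and invertible $r$ with $\pi=\pi^r$ and $\D=\D^r$, the fields $Z_i=\zeta(u_i)$ form a frame of $T\Sy$. By \eqref{model}, the equations $\D^r\theta^s=0$ then force \eqref{commute}. Thus $\zeta(\g)$ is the space of $\nabla$-parallel sections.
\end{enumerate}
\end{rmk}

\end{document}
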